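\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kL}{\mathcal L}
\newcommand{\kS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ww}{\mathrm{w}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[The Critical Order for Backward Subdiffusion]{The Critical Order for Backward Subdiffusion Problems with Time-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The backward problem for time-fractional evolution equations of order $\alpha\in(0,1)$ with time-dependent accretive operators is studied. The map from the initial to the final state is shown to be Fredholm of index zero, and a critical order $\alpha_*\in(1/2,2/3)$ is identified. For $\alpha\le\alpha_*$ this map is an isomorphism for every final time. For each $\alpha\in(\alpha_*,1)$, backward uniqueness fails for a diffusion equation with smooth, symmetric, uniformly elliptic coefficients. Applications to advection--diffusion equations and to nonlinear monotone problems are included.
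\end{abstract}

\maketitle

\section{Introduction and Main Results}

A basic inverse problem in anomalous diffusion is to decide whether one observation of a medium determines its history. We study this question for the equation
\begin{subequations}\label{EE}
\begin{equation}\label{EEeq}
\p_t^\alpha u+A(t)u=0\,,\quad t\in(0,T]\,,
\end{equation}
with the final condition
\begin{equation}\label{EEfin}
u(T)=M\,.
\end{equation}
\end{subequations}
Here $\p_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$, and the operators $A(t)$ are accretive in a Hilbert space $E_0$ with a common domain $E_1$. The model case is
\begin{equation}\label{model}
\p_t^\alpha u=\dv\big(a(x,t)\nabla u\big)\ \text{ in }\Omega\times(0,T]\,,\qquad u=0\ \text{ on }\p\Omega\times(0,T]\,,
\end{equation}
with a symmetric, uniformly positive definite matrix $a$. We prove that there is a number $\alpha_*$, given explicitly in terms of the Gamma function, such that \eqref{EE} is well-posed for all $T$ and all sufficiently regular $A$ precisely when $\alpha\le\alpha_*$.\\

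For time-independent operators the problem is well understood. Sakamoto and Yamamoto \cite{SY} proved well-posedness in the self-adjoint case by an eigenfunction expansion. Floridia, Li, and Yamamoto \cite{FLY} treated non-symmetric elliptic operators with the help of the Fredholm alternative, and logarithmic convexity estimates were obtained in \cite{CMY}.

The work closest to ours is that of Zhang and Zhou \cite{ZZ}. They consider \eqref{model} and prove stability of the backward problem when $T$ is sufficiently small or, under further assumptions on $a$, sufficiently large. For semilinear equations and small $T$ see \cite{WYZ}. These are perturbation results, and they leave open whether $u(T)=0$ implies $u(0)=0$ in \eqref{model} for an arbitrary $T$. To our knowledge this has not been decided for any $\alpha\in(0,1)$. For $\alpha=1$ the answer is affirmative if $a$ is smooth \cite{LM}, and it can be negative if $a$ is merely H\"older continuous \cite{Mi}. For fractional ordinary differential equations, Cong and Tuan \cite{CT} showed that trajectories of scalar equations never meet, whereas those of systems can.\\

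Our starting point is an idea of Matioc and Walker \cite{MW} (see also \cite{SW}), who recover initial states of classical parabolic problems from weighted time averages. Integrating by parts in time, they show that such an average is a Fredholm operator of index zero from $E_0$ to $E_1$ if the weight does not vanish at time zero, and that it depends Lipschitz continuously on the generator. This is relevant to \eqref{EE} because, for constant $A$, the subordination principle \cite{Ba} gives
\[
u(T)=\int_0^\infty \ww(s)\,e^{-sT^\alpha A}u(0)\,\rd s\,,\qquad \ww(0)=\frac1{\Gamma(1-\alpha)}\neq0\,,
\]
where $\ww$ is a Wright function. The final state of a subdiffusion is thus a time average of a classical diffusion. If $A$ depends on $t$ and is frozen at $t=T$, the correction consists of averages whose weight does vanish at zero, and these are compact. Existence and stability for \eqref{EE} are thereby reduced to uniqueness.

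Injectivity is a hypothesis in \cite{MW}, verified in applications by Fourier series. No such expansion is available for noncommuting operators $A(t)$. Instead, we pass to the time variable $\log(T/(T-t))$. For a function with $u(T)=0$, the map $\p_t^\alpha u\mapsto u$ then becomes a convolution with symbol
\begin{equation}\label{symbol}
m_\alpha(z):=\frac{\Gamma(-z)}{\Gamma(\alpha-z)}\,.
\end{equation}
If $\re m_\alpha\ge0$ on a suitable vertical line, accretivity forces $u=0$. If there is no such line, the region $\re m_\alpha<0$ contains a path along which a solution can be steered to zero.

\subsection*{Main Results}

Let $E_0$ and $E_1$ be complex Hilbert spaces (real ones may be complexified) with norms $\|\cdot\|_0$ and $\|\cdot\|_1$, and write $(\cdot|\cdot)$ for the inner product of $E_0$. We assume that
\begin{subequations}\label{A}
\begin{gather}
\text{the embedding $E_1\hookrightarrow E_0$ is dense and compact}\,,\label{A1}\\
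A\in C^\rho\big([0,T],\kL(E_1,E_0)\big)\ \text{ for some }\rho\in(0,1)\,,\label{A2}
\end{gather}
and that, for $t\in[0,T]$ and $x\in E_1$,
\begin{equation}\label{A3}
1+A(t)\in\kL is(E_1,E_0)\,,\qquad \re(A(t)x|x)\ge0\,.
\end{equation}
\end{subequations}
Set $J^\alpha g(t):=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}g(s)\,\rd s$. A \emph{solution} of \eqref{EEeq} with initial value $u_0$ is a function $u\in C([0,T],E_0)$ such that $u(0)=u_0$, $\sup_{0<t\le T}t^\alpha\|u(t)\|_1<\infty$, and
\begin{equation}\label{int}
u+J^\alpha(Au)=u_0\quad\text{on }(0,T]\,.
\end{equation}
We call $\beta\in[\alpha,1]$ \emph{admissible for $\alpha$} if
\[
\re m_\alpha(\beta+i\omega)\ge0\quad\text{for all }\omega>0\,,
\]
and we define the critical order
\begin{equation}\label{crit}
\alpha_*:=\sup\{\alpha\in(0,1)\,:\,\text{some $\beta\in[\alpha,1]$ is admissible for $\alpha$}\}\,.
\end{equation}
Lemma~\ref{Lcrit} below shows that $1/2<\alpha_*<2/3$.

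\begin{thm}\label{MT1}
Let $T>0$ and $\alpha\in(0,1)$, and assume \eqref{A}. For each $u_0\in E_0$, equation \eqref{EEeq} has a unique solution $u$ with initial value $u_0$, and
\[
S_A:=[u_0\mapsto u(T)]\in\kL(E_0,E_1)
\]
is a Fredholm operator of index zero. Suppose in addition that
\begin{equation}\label{range}
\alpha\le1/2\,,\qquad\text{or}\qquad \alpha\le\alpha_*\ \text{ and }\ \rho\ge1/4\,.
\end{equation}
Then $S_A$ is an isomorphism. That is, \eqref{EE} has exactly one solution for each $M\in E_1$, and
\[
c^{-1}\|M\|_1\le\|u(0)\|_0\le c\|M\|_1
\]
with a constant $c$ independent of $M$.
\end{thm}

Neither the size of $T$ nor the size of the variation of $A$ is restricted. The bound on $\alpha$ is optimal, even within the model class \eqref{model}:

\begin{thm}\label{MT2}
Let $T>0$ and $\alpha\in(\alpha_*,1)$, and let $\Omega$ be the unit ball of $\R^d$, $d\ge2$. There is a symmetric, uniformly positive definite $a\in C^\infty(\bar\Omega\times[0,T],\R^{d\times d})$ for which \eqref{model} has a solution $u\in C([0,T],C^\infty(\bar\Omega))$ with
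\[
u(0)\neq0\,,\qquad u(T)=0\,.
\]
\end{thm}

\begin{rems}
{\bf (a)} Together with \cite{LM}, the theorems show that backward uniqueness holds for all equations \eqref{model} with smooth coefficients if and only if $\alpha\in(0,\alpha_*]\cup\{1\}$. A rough numerical evaluation of \eqref{crit}, which is neither proved nor used here, suggests $\alpha_*\approx0.62$.

{\bf (b)} Since $S_A$ has index zero, existence for \eqref{EE} also fails in the situation of Theorem~\ref{MT2}.

{\bf (c)} Accretivity cannot be dropped for any $\alpha$. Indeed, the Mittag-Leffler function has complex zeros, which yield counterexamples with constant $A$ on $E_0=\C$; see \cite{CT}.

{\bf (d)} For $\alpha>\alpha_*$ we do not decide the question in the narrower classes of one space dimension or scalar coefficients $a$.
\end{rems}

Section~\ref{Sec2} adapts the argument of \cite{MW} to prove the Fredholm property. In Section~\ref{Sec3} we analyze the symbol \eqref{symbol} and complete the proof of Theorem~\ref{MT1}. Theorem~\ref{MT2} is proved in Section~\ref{Sec4}, and Section~\ref{Sec5} contains applications.

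\section{The Operator $S_A$: Fredholm Theory}\label{Sec2}

We assume \eqref{A} throughout this section. By the Lumer--Phillips theorem, $A(t)$ is m-accretive, that is, $-A(t)$ generates a strongly continuous contraction semigroup on $E_0$. Since $[0,T]$ is compact, we also have
\begin{equation}\label{graph}
\|x\|_1\le c\|(1+A(t))x\|_0\,,\qquad x\in E_1\,,\quad t\in[0,T]\,.
\end{equation}

\subsection{Weighted Time Averages}

Let $\kS$ be the space of smooth functions on $[0,\infty)$ which decay rapidly together with all their derivatives. For $w\in\kS$ and an m-accretive operator $B$ in $E_0$ put
\[
\Phi_w(B):=\int_0^\infty w(s)\,e^{-sB}\,\rd s\,.
\]
Integration by parts and the closedness of $B$ show that $\Phi_w(B)$ maps $E_0$ into the domain of $B$, with
\begin{equation}\label{parts}
B\Phi_w(B)=w(0)+\Phi_{w'}(B)\,,\qquad \|\Phi_w(B)\|_{\kL(E_0)}\le\|w\|_{L_1}\,.
\end{equation}
The following lemma is the counterpart, for contraction semigroups, of the Fredholm and Lipschitz properties in \cite[Section~2]{MW}.

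\begin{lem}\label{Lavg}
Let $w\in\kS$. There is $c>0$ such that, for $0<\tau\le T^\alpha$ and $t,t'\in[0,T]$,
\begin{align}
\tau\|\Phi_w(\tau A(t))\|_{\kL(E_0,E_1)}+\tau^2\|\p_\tau\Phi_w(\tau A(t))\|_{\kL(E_0,E_1)}&\le c\,,\label{av1}\\
\tau\|\Phi_w(\tau A(t))-\Phi_w(\tau A(t'))\|_{\kL(E_0,E_1)}&\le c|t-t'|^\rho\,.\label{av2}
\end{align}
Moreover, $\tau(1+A(t))\Phi_w(\tau A(t))-w(0)$ is compact on $E_0$.
\end{lem}

\begin{proof}
The first term in \eqref{av1} is bounded by \eqref{graph} and \eqref{parts}. The substitution $s\mapsto s/\tau$ gives $\tau\p_\tau\Phi_w(\tau B)=-\Phi_{(sw)'}(\tau B)$, which bounds the second term. The operator in the last assertion equals $\tau\Phi_w(\tau A(t))+\Phi_{w'}(\tau A(t))$. It belongs to $\kL(E_0,E_1)$ and is therefore compact on $E_0$.

To prove \eqref{av2}, set $B:=\tau A(t)$, $\tilde B:=\tau A(t')$, $R:=(1+B)^{-1}$, $\tilde R:=(1+\tilde B)^{-1}$, and $\delta:=|t-t'|^\rho$. By \eqref{graph}, the norms of $\tau R$ and $\tau\tilde R$ in $\kL(E_0,E_1)$ are uniformly bounded. Hence $\|(\tilde B-B)\tilde R\|_{\kL(E_0)}\le c\delta$. The resolvent identity and Duhamel's formula now give
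\begin{gather*}
\|R-\tilde R\|_{\kL(E_0)}+\tau\|R-\tilde R\|_{\kL(E_0,E_1)}\le c\delta\,,\\
\|(e^{-sB}-e^{-s\tilde B})\tilde R\|_{\kL(E_0)}\le cs\delta\,.
\end{gather*}
With $w_1:=w+w'$, formula \eqref{parts} reads
\[
\Phi_w(B)=\big(w(0)+\Phi_{w_1}(B)\big)R=R\big(w(0)+\Phi_{w_1}(B)\big)\,,
\]
and likewise for $\tilde B$. The first factorization yields $\|\Phi_w(B)-\Phi_w(\tilde B)\|_{\kL(E_0)}\le c\delta$ for every $w\in\kS$. Applying this estimate to $w_1$ in the second factorization, we obtain \eqref{av2}.
\end{proof}

\subsection{The Forward Problem}

Consider the Wright function
\[
\ww(s):=\sum_{k=0}^\infty\frac{(-s)^k}{k!\,\Gamma(1-\alpha-\alpha k)}\,.
\]
We use the following classical facts (see \cite{Ba} and \cite[Appendix~F]{Ma}). The function $\ww$ belongs to $\kS$ and has integral one. For $s>0$, the Laplace transforms of $t\mapsto t^{-\alpha}\ww(st^{-\alpha})$ and $t\mapsto\alpha st^{-1-\alpha}\ww(st^{-\alpha})$ are $\lambda^{\alpha-1}e^{-s\lambda^\alpha}$ and $e^{-s\lambda^\alpha}$, respectively.

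For m-accretive $B$ define
\[
F_B(t):=\Phi_{\ww}(t^\alpha B)\,,\qquad P_B(t):=\alpha t^{\alpha-1}\Phi_{s\ww}(t^\alpha B)\,,\qquad t>0\,.
\]
Then $F_B(t)\to1$ strongly as $t\to0$. By \eqref{parts}, the following bound holds in $\kL(E_0)$ with $c$ depending only on $\alpha$:
\begin{equation}\label{univ}
\|F_B(t)\|+t^\alpha\|BF_B(t)\|+t^{1-\alpha}\|P_B(t)\|+t\|BP_B(t)\|\le c\,.
\end{equation}
The Laplace transforms of $F_B$ and $P_B$ are $\lambda^{\alpha-1}(\lambda^\alpha+B)^{-1}$ and $(\lambda^\alpha+B)^{-1}$. Hence $F_B+J^\alpha(BF_B)=1$ and $J^\alpha F_B=1*P_B$. If $u+J^\alpha(Bu)=u_0+J^\alpha h$ with $u$, $Bu$, $h$ integrable, then convolution with $F_B$ gives $1*u=1*(F_Bu_0+P_B*h)$, so that $u=F_Bu_0+P_B*h$.

Write $F_\tau:=F_{A(\tau)}$ and $P_\tau:=P_{A(\tau)}$. Every solution of \eqref{EEeq} thus satisfies
\begin{equation}\label{frozen}
u(t)=F_\tau(t)u_0+\int_0^tP_\tau(t-s)\big(A(\tau)-A(s)\big)u(s)\,\rd s
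\end{equation}
for all $\tau\in[0,T]$ and $t\in(0,T]$, because both sides are continuous in $t>0$ with values in $E_0$. Freezing the coefficient in this way is a standard device, used for subdiffusion in \cite{JLZ,ZZ}.

\begin{prop}\label{P1}
For each $u_0\in E_0$, equation \eqref{EEeq} has a unique solution $u$ with initial value $u_0$. It satisfies
\[
\|u(t)\|_1\le ct^{-\alpha}\|u_0\|_0\,,\qquad u\in C^\theta([t_0,T],E_1)\,,
\]
for $t,t_0\in(0,T]$ and $\theta\in(0,\rho)$. The operator $S_A\in\kL(E_0,E_1)$ is Fredholm of index zero.
\end{prop}

\begin{proof}
{\bf (i) Uniqueness and regularity.} Let $u$ be a solution. Taking $\tau=t$ in \eqref{frozen}, we get
\begin{equation}\label{volt}
u(t)=F_t(t)u_0+\int_0^tK(t,s)u(s)\,\rd s\,,\qquad K(t,s):=P_t(t-s)\big(A(t)-A(s)\big)\,.
\end{equation}
By \eqref{av1}, $\|F_t(t)\|_{\kL(E_0,E_1)}\le ct^{-\alpha}$ and $\|K(t,s)\|_{\kL(E_1)}\le c(t-s)^{\rho-1}$. The singular Gronwall inequality \cite[II.Section~3.3]{Am} gives the bound on $\|u(t)\|_1$, and with it uniqueness.

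Let $s<t<t'=t+h$. Lemma~\ref{Lavg} implies
\[
\|K(t',s)-K(t,s)\|_{\kL(E_1)}\le \frac{ch^\rho}{t-s}+c(t-s)^{\rho-1}\Big(h^\rho+\frac h{t-s}\Big)\,.
\]
For $h\le t-s$ this is at most $ch^\theta(t-s)^{\rho-\theta-1}$. For $h>t-s$ the latter bound follows from the estimate for $K$ itself. Furthermore, $t\mapsto F_t(t)$ belongs to $C^\rho([t_0,T],\kL(E_0,E_1))$ by Lemma~\ref{Lavg}, and the integral of $\|K(t',s)u(s)\|_1$ over $(t,t')$ is $O(h^\rho)$ for $t\ge t_0$. The H\"older continuity of $u$ therefore follows from \eqref{volt}.\medskip

\noindent{\bf (ii) Existence.} Put $R_\ve(t):=(1+\ve A(t))^{-1}$. The Yosida approximations $A_\ve(t):=A(t)R_\ve(t)$ are bounded and accretive, and
\[
A_\ve(t)-A_\ve(s)=R_\ve(t)\big(A(t)-A(s)\big)R_\ve(s)\,.
\]
The Neumann series provides $u_\ve\in C([0,T],E_0)$ with $u_\ve+J^\alpha(A_\ve u_\ve)=u_0$. Set $v_\ve:=R_\ve u_\ve$ and $y:=\|u_\ve\|_0+\|A_\ve u_\ve\|_0$, so that $\|v_\ve\|_1\le cy$ by \eqref{graph}. Formula \eqref{volt} for $A_\ve$ and \eqref{univ} yield
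\[
y(t)\le ct^{-\alpha}\|u_0\|_0+c\int_0^t(t-s)^{\rho-1}y(s)\,\rd s\,,
\]
whence $y(t)\le ct^{-\alpha}\|u_0\|_0$ uniformly in $\ve$.

Fix $p\in(1,1/\alpha)$. Along a sequence $\ve\to0$ we have $v_\ve\rightharpoonup u$ in $L_p((0,T),E_1)$, and $t^\alpha\|u(t)\|_1$ is essentially bounded. Since $u_\ve=v_\ve+\ve Av_\ve$ and $A_\ve u_\ve=Av_\ve$, the limit satisfies \eqref{int} almost everywhere. It thus has a representative in $C((0,T],E_0)$. For this representative the $E_1$-bound holds everywhere, by weak lower semicontinuity, and \eqref{frozen} is valid. For $\tau=0$ the integral in \eqref{frozen} is $O(t^\rho)$ in $E_0$. Hence $u(t)\to u_0$ as $t\to0$.\medskip

\noindent{\bf (iii) Fredholm property.} By Lemma~\ref{Lavg}, the operator
\[
T^\alpha(1+A(T))F_T(T)-\ww(0)
\]
is compact on $E_0$. Since $\ww(0)\ne0$, it follows that $F_T(T)\in\kL(E_0,E_1)$ is Fredholm of index zero. The weight $s\ww$ vanishes at zero, so the same lemma shows that $P_T(T-s)\in\kL(E_0,E_1)$ is compact for $s<T$.

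Let $u_0^j\rightharpoonup0$ in $E_0$, with corresponding solutions $u^j$. Then $u^j(s)\rightharpoonup0$ in $E_1$, and so $K(T,s)u^j(s)\to0$ in $E_1$, for each $s\in(0,T)$. These functions are dominated by $c(T-s)^{\rho-1}s^{-\alpha}$. By \eqref{volt}, the operator $S_A-F_T(T)\in\kL(E_0,E_1)$ is therefore compact, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{MT1}}\label{Sec3}

It remains to prove that $S_A$ is injective. Rescaling time multiplies $A$ by a positive constant, so we take $T=1$ in this section and the next. We write $m=m_\alpha$ and $c_0:=1/\Gamma(\alpha)$.

\subsection{Preliminaries}

Let $g$ be integrable on $(0,1)$ and bounded near $t=1$. Put
\begin{equation}\label{G}
G(x):=e^{-\alpha x}g(1-e^{-x})\ \text{ for }x>0\,,\qquad G(x):=0\ \text{ for }x\le0\,.
\end{equation}
The substitution $s=1-e^{-\xi}$ gives
\[
J^\alpha g(1-e^{-x})=c_0\int_0^x\big(1-e^{-(x-\xi)}\big)^{\alpha-1}G(\xi)\,\rd\xi\,,\qquad J^\alpha g(1)=c_0\int_0^\infty G(\xi)\,\rd\xi\,.
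\]
Consequently,
\begin{equation}\label{conv}
J^\alpha g(1-e^{-x})-J^\alpha g(1)=(\kappa*G)(x)\quad\text{for a.e. }x>0\,,
\end{equation}
where the convolution is taken on $\R$ and
\[
\kappa(y):=\begin{cases}c_0\big((1-e^{-y})^{\alpha-1}-1\big)\,,&y>0\,,\\ -c_0\,,&y<0\,.\end{cases}
\]
Euler's Beta integral shows that $\int_0^\infty\kappa(y)e^{zy}\,\rd y=m(z)+c_0/z$ for $\re z<0$, and by analytic continuation for $\re z<1$. Adding the integral over $y<0$, we find
\begin{equation}\label{mellin}
\int_\R\kappa(y)e^{zy}\,\rd y=m(z)\,,\qquad 0<\re z<1\,,
\end{equation}
with absolute convergence.

Next we describe the sign of $\re m$. Let $\Sigma_\alpha:=\bigcup_{k\ge0}[k,k+\alpha]$ and $\pi_\omega(x):=\omega/(\omega^2+x^2)$. By Gauss's product formula,
\[
m(z)=\lim_{N\to\infty}N^{-\alpha}\prod_{k=0}^N\frac{k+\alpha-z}{k-z}\,.
\]
For $\im z>0$, the argument of the $k$-th factor is the angle under which $[k,k+\alpha]$ is seen from $z$. Hence, for $\omega>0$,
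\begin{equation}\label{Theta}
\Theta_\alpha(\beta,\omega):=\arg m(\beta+i\omega)=\int_{\Sigma_\alpha}\pi_\omega(x-\beta)\,\rd x\in(0,\pi)\,.
\end{equation}
Thus $\re m(\beta+i\omega)<0$ if and only if the quantity
\begin{equation}\label{chi}
\Theta_\alpha(\beta,\omega)-\frac\pi2=\int_0^\infty\chi(x)\pi_\omega(x)\,\rd x
\end{equation}
is positive, where
\[
\chi(x):=\mathbf 1_{\Sigma_\alpha}(\beta+x)+\mathbf 1_{\Sigma_\alpha}(\beta-x)-1\,.
\]

\begin{lem}\label{Lcrit}
We have $1/2<\alpha_*<2/3$. For each $\alpha\le\alpha_*$ there is an admissible $\beta\in[\alpha,(1+\alpha)/2]$, and for $\alpha\le1/2$ one may take $\beta=\alpha$.
\end{lem}

\begin{proof}
Consider first $\beta=\alpha$. If $\alpha\le1/2$, then $\chi\le0$ almost everywhere, so $\beta$ is admissible. If $\alpha>1/2$, then $\chi\le0$ outside $[1-\alpha,\alpha]$ and $\chi=-1$ on $(1,2-\alpha)$. Hence \eqref{chi} is at most
\[
(2\alpha-1)\pi_\omega(1-\alpha)-(1-\alpha)\pi_\omega(2-\alpha)\,.
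\]
This is nonpositive for all $\omega$ when $(2\alpha-1)(2-\alpha)^2\le(1-\alpha)^3$, which holds for $\alpha$ close to $1/2$. Thus $\alpha_*>1/2$.

For $\beta\in[\alpha,1]$ write $\Theta_\alpha=\Theta^{\rm per}-\Theta^-$, where $\Theta^{\rm per}$ is the integral \eqref{Theta} over $\bigcup_{k\in\mathbb Z}[k,k+\alpha]$. Expanding the indicator function of this set in a Fourier series, we obtain
\begin{align*}
\Theta^{\rm per}(\beta,\omega)&=\pi\alpha+2\sum_{j=1}^\infty\frac{\sin(\pi j\alpha)}{j}\,e^{-2\pi j\omega}\cos\big(\pi j(2\beta-\alpha)\big)\,,\\
\Theta^-(\beta,\omega)&=\sum_{k=1}^\infty\int_{k+\beta-\alpha}^{k+\beta}\pi_\omega(x)\,\rd x\le\alpha\int_\beta^\infty\pi_\omega(x)\,\rd x=\alpha\arctan\frac\omega\beta\,.
\end{align*}
The inequality holds because $\pi_\omega$ decreases on $(0,\infty)$. For $\alpha=2/3$ and every $\beta\in[2/3,1]$ it follows that
\[
\Theta_{2/3}(\beta,1/2)\ge\frac{2\pi}3-\frac2{e^\pi-1}-\frac23\arctan\frac34>2.094-0.091-0.430>\frac\pi2\,.
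\]
So no $\beta$ is admissible for $2/3$.

Since $\Theta_\alpha$ increases with $\alpha$, a number admissible for $\alpha$ is admissible for all smaller orders. Hence $\alpha_*\le2/3$. Since $\Theta_\alpha(\beta,\omega)$ is continuous in $(\alpha,\beta)$, the supremum in \eqref{crit} is attained. Therefore $\alpha_*<2/3$, and every $\alpha\le\alpha_*$ has an admissible $\beta$.

Finally, $\Theta^{\rm per}$ is invariant under $\beta\mapsto1+\alpha-\beta$, while $\Theta^-$ decreases in $\beta$. If $\beta>(1+\alpha)/2$ is admissible, then so is $1+\alpha-\beta$.
\end{proof}

The next result contains no operator and uses only the sign of $\re(\p_t^\alpha u|u)$. Testing the positivity of a kernel through its symbol is a classical method for Volterra equations \cite{NS}; weighted versions occur in potential theory \cite{Ei}.

\begin{prop}\label{P2}
Let $\beta\in[\alpha,1)$ be admissible for $\alpha$, and let $\theta>\beta-\alpha$. Suppose that $u\in C([0,1],E_0)$ and $g\in L_1((0,1),E_0)$ satisfy
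\[
u=u(0)+J^\alpha g\,,\qquad \re(g|u)\le0\qquad\text{a.e. on }(0,1)\,.
\]
If $u(1)=0$ and $\|g(t)\|_0\le c(1-t)^\theta$ near $t=1$, then $u\equiv0$.
\end{prop}

\begin{proof}
Define $G$ by \eqref{G}. Let $U(x):=u(1-e^{-x})$ for $x\ge0$ and $U(x):=u(0)$ for $x<0$. Since $J^\alpha g$ is continuous near $t=1$, we have $u(0)=-J^\alpha g(1)$. By \eqref{conv} and the definition of $\kappa$, it follows that $U=\kappa*G$ almost everywhere on $\R$.

Let a subscript $\beta$ denote multiplication by $e^{\beta x}$. Then $U_\beta=\kappa_\beta*G_\beta$. The kernel $\kappa_\beta$ is integrable, and it is bounded outside any neighborhood of zero. The function $G_\beta$ is integrable and is bounded for large $x$, because $\alpha+\theta>\beta$. Hence $U_\beta$ is bounded outside a compact set and, being continuous, on all of $\R$.

Set $\widehat G_\beta(\omega):=\int_\R e^{i\omega x}G_\beta(x)\,\rd x$, and let $\varphi_\ve$ be the Gaussian with Fourier transform $e^{-\ve\omega^2}$. Fourier inversion, Fubini's theorem, and \eqref{mellin} give
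\[
\re\int_\R(\varphi_\ve*U_\beta\,|\,G_\beta)\,\rd x=\frac1{2\pi}\int_\R e^{-\ve\omega^2}\re m(\beta+i\omega)\,\|\widehat G_\beta(\omega)\|_0^2\,\rd\omega\,.
\]
By dominated convergence, the left-hand side tends to $\int_\R e^{2\beta x}\re(U|G)\,\rd x\le0$ as $\ve\to0$. The function $\omega\mapsto\re m(\beta+i\omega)$ is even, nonnegative, and real analytic. It does not vanish identically, since $m(z)\sim(-z)^{-\alpha}$ as $\im z\to\infty$. It is therefore positive almost everywhere, and monotone convergence yields $\widehat G_\beta=0$. Thus $g=0$ and $u\equiv u(1)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}

The first assertion is contained in Proposition~\ref{P1}. Assume \eqref{range} and choose $\beta$ as in Lemma~\ref{Lcrit}. If $\alpha\le1/2$, then $\beta-\alpha=0$. Otherwise $\beta-\alpha\le(1-\alpha)/2<1/4\le\rho$. In both cases we can fix $\theta\in(\beta-\alpha,\rho)$.

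Let $u$ be a solution with $u(1)=0$, and put $g:=-Au$. Then $\re(g|u)\le0$ by \eqref{A3}, while Proposition~\ref{P1} gives $g\in L_1((0,1),E_0)$ and
\[
\|g(t)\|_0\le c\|u(t)-u(1)\|_1\le c(1-t)^\theta\,,\qquad t\in[1/2,1]\,.
\]
By Proposition~\ref{P2}, $u(0)=0$. Thus $S_A$ is an injective Fredholm operator of index zero, and hence an isomorphism.\qed

\section{Proof of Theorem~\ref{MT2}}\label{Sec4}

Let now $\alpha\in(\alpha_*,1)$; in particular, $\alpha>1/2$. We first construct a complex scalar equation with a solution vanishing at $t=1$. We then realize this solution within \eqref{model}.

\subsection{A Scalar Equation}

Consider the open set
\[
D:=\{z\in\C\setminus\{1\}\,:\,0<\re z<3/2\,,\ \re m(z)<0\}\,.
\]

\begin{lem}\label{Lpath}
The points $\alpha/2$ and $\alpha+1/2$ can be joined by a path in $D$.
\end{lem}

\begin{proof}
For $\beta\in(0,\alpha+1/2]$ let $I_\beta:=\{\omega\ge0\,:\,\beta+i\omega\in D\}$. If $\beta\notin[\alpha,1]$, then $m(\beta)<0$ and so $0\in I_\beta$. If $\beta\in[\alpha,1]$, then $I_\beta\ne\emptyset$ because $\beta$ is not admissible. We claim that each $I_\beta$ is an interval. This is an instance of the variation diminishing property of the Cauchy kernel \cite{Ka}, which we verify directly.

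There is $x_1\in[0,\beta)$ such that the function $\chi$ in \eqref{chi} is nonnegative on $(x_1,\beta)$ and nonpositive almost everywhere outside this interval. For $\beta\le1$ take $x_1:=\max\{\beta-\alpha,0\}$, since then $\beta-x\in\Sigma_\alpha$ exactly for $x\in[x_1,\beta]$. For $\beta>1$ take $x_1:=0$. Indeed, in this case $\beta-x\in\Sigma_\alpha$ for $x\in[\beta-\alpha,\beta]$, and $\beta+x\in[1,1+\alpha]$ for $x\in(0,\beta-\alpha)$.

Let $0<\omega_1<\omega_2<\omega_3$. Partial fractions in the variable $x^2$ give
\[
\frac{(x^2-x_1^2)(\beta^2-x^2)}{\prod_{j=1}^3(x^2+\omega_j^2)}=-b_1\pi_{\omega_1}(x)+b_2\pi_{\omega_2}(x)-b_3\pi_{\omega_3}(x)
\]
with $b_1,b_2,b_3>0$. The product of the left-hand side with $\chi$ is nonnegative. Integrating, we see that \eqref{chi} is positive at $\omega_2$ whenever it is positive at $\omega_1$ and $\omega_3$. As $I_\beta$ is open in $[0,\infty)$, the claim follows.

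The map $z\mapsto\re z$ from $\{z\in D:\im z\ge0,\ \re z\le\alpha+1/2\}$ onto $(0,\alpha+1/2]$ is thus open and has connected fibers, so its domain is connected. The two points therefore lie in the same component of the open set $D$.
\end{proof}

\begin{prop}\label{P3}
There are $\mu\in C^\infty([0,1],\C)$ with $\re\mu>0$ and $\zeta\in C([0,1],\C)\cap C^\infty((0,1),\C)$ such that
\[
\zeta+J^\alpha(\mu\zeta)=\zeta(0)\,,\qquad \zeta(1)=0\,.
\]
Moreover, for some $t_1\in(0,1)$, the function $\zeta$ has no zero in $[0,t_1]$ and $\im\mu$ has compact support in $(0,t_1)$.
\end{prop}

\begin{proof}
{\bf (i) A slowly varying exponent.} By Lemma~\ref{Lpath} there is $\gamma\in C^\infty(\R,\C)$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$, with the following properties:
\begin{itemize}
\item on $[1,2]$ it is real and increases from $0$ to $\alpha/2$;
\item $\gamma([2,3])\subset D$;
\item on $[3,4]$ it is real and decreases from $\alpha+1/2$ to $1$.
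\end{itemize}
For $\ve\in(0,1)$ put
\[
z(x):=\gamma(\ve x)\,,\qquad W(x):=\exp\Big(-\int_0^xz(\xi)\,\rd\xi\Big)\,,\qquad G:=-W''-W'\,.
\]
Then $G=\eta W$ with $\eta:=z(1-z)+z'$, so $G\in C_c^\infty((0,\infty))$.

We compute $U:=\kappa*G$. Set $c_1:=(1-\alpha)c_0$ and $\tilde\kappa(y):=\kappa(y)-c_1e^{-y}$ for $y>0$. Then $\tilde\kappa(y)=O(e^{-2y})$ as $y\to\infty$. From \eqref{mellin} and analytic continuation we get, for $\re z<2$,
\begin{equation}\label{N}
\begin{aligned}
N(z)&:=z(1-z)m(z)=-\frac{\Gamma(2-z)}{\Gamma(\alpha-z)}\\
&\phantom{:}=-c_0(1-z)+c_1z+z(1-z)\int_0^\infty\tilde\kappa(y)e^{zy}\,\rd y\,.
\end{aligned}
\end{equation}
Since $W'+W=0$ for large $x$ and $W'=0$ for $x\le0$, we have
\[
\int_x^\infty G(\xi)\,\rd\xi=(1-z(x))W(x)\,,\qquad \int_0^\infty e^{-y}G(x-y)\,\rd y=z(x)W(x)\,.
\]
Consequently,
\[
\frac{U(x)}{W(x)}=-c_0(1-z(x))+c_1z(x)+\int_0^\infty\tilde\kappa(y)\,\eta(x-y)\exp\Big(\int_{x-y}^xz(\xi)\,\rd\xi\Big)\rd y\,.
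\]
As $|z'|\le c\ve$ and $\re z\le3/2$, the factor multiplying $\tilde\kappa(y)$ differs from $z(x)(1-z(x))e^{z(x)y}$ by at most $c\ve(1+y)^2e^{3y/2}$. Comparison with \eqref{N} gives
\begin{equation}\label{WKB}
U=\big(N(z)+O(\ve)\big)W\qquad\text{uniformly on }\R\,.
\end{equation}

The function $N$ is negative on $[0,\alpha/2]$, positive on $[1,\alpha+1/2]$, and nonzero on $D$. Hence $U$ has no zeros for small $\ve$. Let us determine the argument of
\[
-\frac GU=-\frac{\eta}{N(z)+O(\ve)}\,.
\]
We have $\eta\ge0$ for $\ve x\in[1,2]$ and $\eta\le0$ for $\ve x\in[3,4]$. On these two pieces, $-G/U$ therefore vanishes or has argument $O(\ve)$. For $\ve x\in[2,3]$ it equals $-1/m(z)+O(\ve)$, and $-1/m(z)$ stays in a compact subset of the open right half-plane. We can thus fix $\ve$ and $\vartheta_0<\pi/2$ such that $-G/U$ takes its values in the closed sector $\{|\arg\cdot|\le\vartheta_0\}$.

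Let $g\in C_c^\infty((0,1))$ correspond to $G$ through \eqref{G}, and put $\zeta_0:=J^\alpha g-J^\alpha g(1)$. Then $\zeta_0(1)=0$, and by \eqref{conv} the function $\zeta_0$ has no zero in $[0,1)$. The coefficient $\mu_0:=-g/\zeta_0\in C_c^\infty((0,1))$ takes its values in the same sector, and
\[
\zeta_0+J^\alpha(\mu_0\zeta_0)=\zeta_0(0)\,.
\]

\noindent{\bf (ii) Strict positivity.} Choose $t_1<1$ with $\operatorname{supp}\mu_0\subset(0,t_1)$. For $\delta\ge0$ and $\lambda\in\C$ let $\zeta_{\delta,\lambda}\in C([0,1])$ be the unique solution of
\[
\zeta+J^\alpha\big((\delta+\lambda\mu_0)\zeta\big)=\zeta_0(0)\,.
\]
The Neumann series shows that $\zeta_{\delta,\lambda}$ is continuous in $(\delta,\lambda)$ and entire in $\lambda$. We have $\zeta_{0,1}(1)=0$ and $\zeta_{0,0}(1)=\zeta_0(0)\ne0$. By Hurwitz's theorem there are $\lambda(\delta)$, tending to $1$ as $\delta\to0$, with $\zeta_{\delta,\lambda(\delta)}(1)=0$.

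For small $\delta>0$ set $\mu:=\delta+\lambda(\delta)\mu_0$ and $\zeta:=\zeta_{\delta,\lambda(\delta)}$. The sector condition gives $\re\mu\ge\delta$, and $\zeta$ has no zero in $[0,t_1]$ by continuity. Finally, for $\sigma\in(0,1)$,
\[
\zeta(\sigma\,\cdot)=\big(1+\sigma^\alpha J^\alpha\mu(\sigma\,\cdot)\big)^{-1}\zeta(0)
\]
depends smoothly on $\sigma$ in $C([0,1])$. Evaluation at $t=1$ shows that $\zeta\in C^\infty((0,1))$.
\end{proof}

\subsection{Symmetric Coefficients}

Write $r=|x|$. Let $k$ be the first positive zero of the Bessel function $J_{d/2}$, and set
\[
f(r):=r^{-d/2}J_{d/2}(kr)\,,\qquad v(x):=f(r)x_1\,,\qquad \tilde v(x):=f(r)x_2\,.
\]
Then $v$ and $\tilde v$ are smooth Dirichlet eigenfunctions of $-\Delta$ on the unit ball $\Omega$, with eigenvalue $k^2$. Moreover, $f>0$ on $[0,1)$ and $f'(1)<0$. The imaginary part of $\mu$ acts as a rotation in the span of $v$ and $\tilde v$. The next lemma allows us to reproduce its action on $v$ with a symmetric coefficient.

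\begin{lem}\label{Lsym}
There are $X,Y\in C^\infty(\bar\Omega,\R^d)$ such that
\[
Y\cdot\nabla v=0\,,\qquad \dv\big((X\otimes Y+Y\otimes X)\nabla v\big)=\tilde v\,.
\]
\end{lem}

\begin{proof}
The field $Y:=(-\p_2v,\p_1v,0,\dots,0)$ satisfies $\dv Y=0$, $Y\cdot\nabla v=0$, and $Y\cdot x=\tilde v$. For any constant $b$, the function
\[
\psi:=\tfrac12(r^2-1)+bv^2
\]
therefore satisfies $\dv(\psi Y)=\tilde v$. It suffices to find $b$ and a smooth $X$ with $X\cdot\nabla v=\psi$. By a partition of unity this is a local problem, and it is trivial where $\nabla v=fe_1+r^{-1}f'x_1x$ does not vanish.

Near $\p\Omega$ we have $x\cdot\nabla v=(f+rf')x_1$ with $f+rf'\ne0$. Thus $x_1$, and then also $f=\p_1v-r^{-1}f'x_1^2$, is a linear combination of the $\p_jv$ with smooth coefficients. The same is true for $\psi$, which is a smooth multiple of $f$ there.

The critical points of $v$ in $\Omega$ are the points $\pm r_1e_1$ with $h'(r_1)=0$, where $h(r):=rf(r)$. The equation
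\[
(r^{d-1}h')'=r^{d-1}\big((d-1)r^{-2}-k^2\big)h
\]
shows that $r^{d-1}h'$ first increases from zero and then has a negative derivative up to $r=1$, where it is negative. So there is exactly one such $r_1\in(0,1)$, and $h''(r_1)\ne0$. The Hessian of $v$ at $\pm r_1e_1$ is diagonal with entries $\pm h''(r_1)$ and $\mp f(r_1)/r_1$. Hence $\p_1v,\dots,\p_dv$ are local coordinates at these points. With $b:=(1-r_1^2)/(2h(r_1)^2)$, the function $\psi$ vanishes at both points, and Hadamard's lemma provides $X$ near them.
\end{proof}

\subsection*{Proof of Theorem~\ref{MT2}}

Take $\mu=p+iq$ and $\zeta$ from Proposition~\ref{P3}, with $p$ and $q$ real. Define
\[
a_0(x,t):=k^{-2}p(t)I+q(t)\,(X\otimes Y+Y\otimes X)(x)+Lq(t)^2\,(Y\otimes Y)(x)\,.
\]
Completing the square gives
\[
\xi\cdot a_0\xi\ge k^{-2}p|\xi|^2-L^{-1}(X\cdot\xi)^2\,,\qquad \xi\in\R^d\,,
\]
so $a_0$ is uniformly positive definite for large $L$. With $\phi:=v+i\tilde v$, Lemma~\ref{Lsym} yields
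\begin{equation}\label{a0}
\dv(a_0\nabla v)=-pv+q\tilde v=-\re(\mu\phi)\,.
\end{equation}
For $t\le t_1$ let $Q(t)$ be the rotation by $\arg\zeta(t)$ in the $(x_1,x_2)$-plane, so that $\zeta(t)\phi(x)=|\zeta(t)|\,\phi(Q(t)x)$. Set
\[
a(x,t):=\begin{cases}Q(t)^\top a_0(Q(t)x,t)\,Q(t)\,,&t\le t_1\,,\\ k^{-2}p(t)I\,,&t>t_1\,.\end{cases}
\]
We have $a=k^{-2}pI$ whenever $q(t)=0$, and $Q$ is smooth on a neighborhood of $\operatorname{supp}q$. Hence $a$ is smooth on $\bar\Omega\times[0,1]$. It is symmetric and uniformly positive definite.

Let $u(x,t):=\re(\zeta(t)\phi(x))$. For $t\le t_1$ we have $u=|\zeta|\,v\circ Q$, and \eqref{a0} gives
\[
\dv(a\nabla u)=-\re(\mu\zeta\phi)\,.
\]
For $t>t_1$ this identity holds because $\mu(t)$ is real. By Proposition~\ref{P3}, $u=u(0)+J^\alpha\dv(a\nabla u)$. Moreover, $u$ vanishes on $\p\Omega$, $u(0)\neq0$, and $u(1)=0$.\qed

\section{Applications}\label{Sec5}

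We apply the results below the critical order to a linear and to a nonlinear class of equations.

\subsection{Advection--Diffusion Equations}

Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain, and consider
\begin{subequations}\label{AD}
\begin{align}
\p_t^\alpha u&=\dv(a\nabla u)-b\cdot\nabla u-b_0u\quad\text{in }\Omega\times(0,T]\,,\\
u&=0\quad\text{on }\p\Omega\times(0,T]\,,\qquad u(T)=M\quad\text{in }\Omega\,.
\end{align}
\end{subequations}
We assume that the coefficients are real, that $a$ is symmetric and uniformly positive definite, and that
\begin{equation}\label{coef}
a_{jl},b_j\in C^\rho\big([0,T],C^1(\bar\Omega)\big)\,,\quad b_0\in C^\rho\big([0,T],L_\infty(\Omega)\big)\,,\quad 2b_0\ge\dv b\,.
\end{equation}

\begin{thm}
Let $T>0$ and assume \eqref{coef} and \eqref{range}. For each $M\in H^2(\Omega)\cap H_0^1(\Omega)$, problem \eqref{AD} has a unique solution
\[
u\in C\big([0,T],L_2(\Omega)\big)\cap C\big((0,T],H^2(\Omega)\cap H^1_0(\Omega)\big)
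\]
with $\sup_{t>0}t^\alpha\|u(t)\|_{H^2}<\infty$. It satisfies $c^{-1}\|M\|_{H^2}\le\|u(0)\|_{L_2}\le c\|M\|_{H^2}$.
\end{thm}

\begin{proof}
Take $E_0:=L_2(\Omega)$, $E_1:=H^2(\Omega)\cap H^1_0(\Omega)$, and $A(t):=-\dv(a\nabla\,\cdot)+b\cdot\nabla+b_0$. Rellich's theorem and \eqref{coef} give \eqref{A1} and \eqref{A2}. For $w\in E_1$,
\[
\re(A(t)w|w)=\int_\Omega\Big(a\nabla w\cdot\nabla\bar w+\big(b_0-\tfrac12\dv b\big)|w|^2\Big)\rd x\ge0\,.
\]
The Lax--Milgram theorem and elliptic regularity then yield \eqref{A3}. The assertion follows from Theorem~\ref{MT1} and Proposition~\ref{P1}.
\end{proof}

\subsection{Nonlinear Monotone Equations}

Since Proposition~\ref{P2} does not rely on linearity, it also applies to
\begin{equation}\label{NL}
\p_t^\alpha u+\mathcal A(t,u)=0\,,\quad t\in(0,T]\,,
\end{equation}
where each $\mathcal A(t,\cdot)$ is a single-valued monotone map from a subset of a Hilbert space $E_0$ into $E_0$. Examples, with Dirichlet conditions, are $-\dv(|\nabla u|^{p-2}\nabla u)+f(u)$ in $L_2(\Omega)$ and $-\Delta f(u)$ in $H^{-1}(\Omega)$, where $p>1$ and $f$ is nondecreasing. In the following result the regularity of the solutions at $t=T$ is a hypothesis.

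\begin{thm}
Assume \eqref{range} for some $\rho\in(0,1)$. For $j=1,2$ let $u_j\in C([0,T],E_0)$ solve \eqref{NL} in the sense that $g_j(t):=-\mathcal A(t,u_j(t))$ is defined for $t\in(0,T]$, is integrable, and satisfies $u_j=u_j(0)+J^\alpha g_j$. Suppose that
\[
\|g_j(t)-g_j(T)\|_0\le c(T-t)^\rho\quad\text{near }t=T\,.
\]
If $u_1(T)=u_2(T)$, then $u_1=u_2$ on $[0,T]$.
\end{thm}

\begin{proof}
Put $u:=u_1-u_2$ and $g:=g_1-g_2$. Monotonicity gives $\re(g|u)\le0$. From $u(T)=0$ we get $g(T)=0$, and hence $\|g(t)\|_0\le c(T-t)^\rho$ near $T$. As in the proof of Theorem~\ref{MT1}, Lemma~\ref{Lcrit} provides an admissible $\beta<1$ with $\beta-\alpha<\rho$. After rescaling time, Proposition~\ref{P2} yields $u\equiv0$.
\end{proof}

\end{document}
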